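\documentclass[12pt]{extarticle}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sing}{\mathfrak{S}}

\begin{document}

\title{\bf On the Sum of a Power of a Prime and a Square-Free Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Fix an exponent $d$ and $\epsilon>0$. Subject to an unavoidable congruence condition, all large integers $n$ are shown to have the form $p^d+m$, where $p\leq n^{\epsilon}$ is prime and $m$ is square-free with a bounded number of prime factors. This extends Erd\H{o}s's theorem on squares of primes to every exponent and to very small primes. We also give asymptotic formulae, uniform in the coefficients, for the square-free values of any polynomial without repeated roots. The proofs take as input Vojta's height inequality, a proof of which was recently announced by OpenAI.
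\end{abstract}

\section{Introduction}

An integer is square-free when no prime divides it twice. In 1935 Erd\H{o}s \cite{erdos} showed that $n=p^2+m$ is soluble, with $p$ prime and $m$ square-free, for all large $n\not\equiv1\bmod 4$. Dudek and Platt \cite{dudekplatt} proved that $n\geq10$ is large enough. Such results are weak relatives of Goldbach's conjecture, and they gain in strength as the first summand is drawn from a sparser set. This raises two questions. Can the square be replaced by any power, and how small can the prime be?

Some congruence condition has to remain. Call $n$ \emph{admissible} for the exponent $d$ if
$$n\not\equiv1\bmod q^2\quad\text{for every prime $q$ such that }q(q-1)\mid d.$$
This is no restriction for odd $d$, and it reads $n\not\equiv1\bmod4$ for $d=2$ and $d=4$. If it fails at $q$, then $q^2\mid n-p^d$ for all $p\neq q$, and the one remaining candidate $n-q^d$ has a square factor for infinitely many such $n$. Our aim is to prove the following.

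\begin{thm}\label{main}
Let $d\geq1$ and $\epsilon>0$. Every sufficiently large admissible $n$ has a representation
$$n=p^d+m,$$
where $p\leq n^{\epsilon}$ is prime and $m$ is a positive square-free number with $O_{d,\epsilon}(1)$ prime factors.
\end{thm}

We can also count the representations with $m$ square-free, and for this the shape of the polynomial $n-t^d$ is unimportant. For $f\in\Z[t]$, let $\|f\|$ be the largest absolute value of a coefficient. Let $\rho(k)$ count the roots of $f$ modulo $k$, let $\rho^*(k)$ count those coprime to $k$, and put
$$\Sing(f)=\prod_q\bigg(1-\frac{\rho(q^2)}{q^2}\bigg),\qquad
\Sing^*(f)=\prod_q\bigg(1-\frac{\rho^*(q^2)}{q(q-1)}\bigg).$$
The letters $p$ and $q$ always denote primes, and $\mu^2$ is the indicator function of the square-free integers of either sign.

\begin{thm}\label{uniform}
Let $f\in\Z[t]$ have degree $d\geq1$ and no repeated root, and let $\epsilon,\delta,A>0$. For all $X\geq1$,
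\begin{equation}\label{integers}
\sum_{1\leq x\leq X}\mu^2(f(x))=\Sing(f)X+O_{d,\epsilon}\big(X^{1/2+\epsilon}\|f\|^{\epsilon}\big).
\end{equation}
For all $X\geq\max(2,\|f\|^{\delta})$,
\begin{equation}\label{primes}
\sum_{p\leq X}\mu^2(f(p))\log p=\Sing^*(f)X+O_{d,\delta,A}\bigg(\frac{X}{\log^AX}\bigg).
\end{equation}
\end{thm}

Both theorems depend on one recent result. This is Vojta's conjectured height inequality \cite{vojta}, whose proof is the subject of the preprint \cite{openaivojta} of December 2026. We quote it as Lemma \ref{vojta}, in its simplest form, and we have not verified its proof. A reader who prefers may regard our theorems as consequences of that case of Vojta's conjecture. Our other tools are classical. In contrast with \cite{dudekplatt}, we obtain no explicit threshold for $n$.

For higher powers, Erd\H{o}s \cite{erdos} stated that his method gives $n=p^d+m$ with $m$ free of $d$th powers. Johnston and Thomas \cite{johnstonthomas} showed that $m$ may be taken to have at most $6d$ prime factors. We know of no earlier proof that $m$ can be square-free for any $d\geq4$, or that $p\leq n^{\epsilon}$ is possible when $d=2$.

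More is known for a \emph{fixed} polynomial. Square-free values of cubics were counted by Hooley \cite{hooley}, and at prime arguments by Helfgott \cite{helfgott} and Reuss \cite{reuss}. Quartics are treated in \cite{openaiquartic}. Granville \cite{granville} deduced the asymptotic formula in every degree from the $abc$ conjecture, Murty and Pasten \cite{murtypasten} supplied an error term, and Pasten \cite{pasten} handled prime arguments using $abc$ over number fields. The constants in these arguments depend on the polynomial. They therefore do not reach our problem, in which $\|f\|=n$ is at least $X^d$ and may be any power of $X$. For $f(t)=t+n$, where one is counting square-free numbers in an interval of length $n^{\epsilon}$, the $abc$ conjecture does suffice; see \cite{granville} and \cite[Appendix]{carmonentin}.

Here is the plan of the proof. We sort the square divisors $b^2$ of $f(x)$ by size. Small $b$ are dealt with by counting in arithmetic progressions. The main step is to show that only a \emph{bounded} number of $x\leq X$ admit a $b$ that is prime to the discriminant and somewhat larger than $X$. To see this, we take $r$ solutions together and view them, along with the coefficients of $f$, as one rational point on the variety
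$$a_iu_i^2=f(x_i)\qquad(1\leq i\leq r).$$
In Vojta's inequality each solution gains about $\log(b/X)$, while the height of $f$ is paid for only once. This gives a contradiction when $r$ is large. The remaining $b$ are reduced to this case by cutting $[1,X]$ into short progressions.

Several of these ideas have precedents. Granville \cite{granville} treats many shifted values simultaneously. Silverman \cite{silverman} measures divisibility by applying Vojta's conjecture to blow-ups, and Vojta \cite{vojta2000} obtains $abc$ from rational points on varieties of high dimension. The use of fibred powers to obtain uniformity is due to Caporaso, Harris and Mazur \cite{chm}.

\section{Theorem \ref{uniform} for all polynomials}

For $f(t)=c_dt^d+\dots+c_0$, write $\Delta=\Delta(f)=c_d\operatorname{disc}(f)$, where a linear polynomial has discriminant $1$. This is a form of degree $2d-1$ in the coefficients. It is non-zero exactly when $f$ has degree $d$ and no repeated root.

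If the square of a prime divides every coefficient of $f$, then the sums and the products in Theorem \ref{uniform} all vanish. Except in Case 2, which needs no such hypothesis, we assume that this does not happen, and we put $H=2\|f\|X$. Implied constants may depend on $d$, $\epsilon$ and $A$, and we take $\epsilon$ to be small.

\subsection{Case 1}

We begin with the small square divisors.

\begin{lemma}\label{local}
Let $b$ be square-free. The integers $x$ with $b^2\mid f(x)$ form a disjoint union of at most $d^{\omega(b)}$ residue classes. The modulus of each class divides $b^2$ and is a multiple of $b^2/(b,\Delta)$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may take $b=q$. If $q$ divides every coefficient, then $q\mid\Delta$, and the classes are the roots of $f/q$ modulo $q$. Otherwise $f$ has at most $d$ roots $y$ modulo $q$, and
$$f(y+qs)\equiv f(y)+qsf'(y)\bmod q^2.$$
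A simple root therefore gives one class modulo $q^2$. A multiple root gives either nothing or one class modulo $q$, and it occurs only when $q\mid\Delta$.
\end{proof}

It follows that $\rho(b^2)/b^2$ and $\rho^*(b^2)/\varphi(b^2)$ are both $O((b,\Delta)b^{\epsilon-2})$. Moreover,
$$\sum_{b>B}(b,\Delta)b^{\epsilon-2}\leq\sum_{e\mid\Delta}e\sum_{\substack{b>B\\e\mid b}}b^{\epsilon-2}\ll\tau(|\Delta|)B^{\epsilon-1}.$$
So for $1\leq B\leq X$, after renaming $\epsilon$, truncating either of the series
$$\Sing(f)=\sum_b\mu(b)\frac{\rho(b^2)}{b^2},\qquad \Sing^*(f)=\sum_b\mu(b)\frac{\rho^*(b^2)}{\varphi(b^2)}$$
at $B$ costs $O(H^{\epsilon}/B)$. Counting the integers in each class of Lemma \ref{local} now gives
\begin{equation}\label{cont1}
\sum_{b\leq B}\mu(b)\sum_{\substack{1\leq x\leq X\\b^2\mid f(x)}}1=\Sing(f)X+O\big(H^{\epsilon}(B+X/B)\big).
\end{equation}

For prime arguments, let $X\geq2$ and define
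$$R(X;k)=\max_{(l,k)=1}\bigg|\sum_{\substack{p\leq X\\p\equiv l\bmod k}}\log p-\frac{X}{\varphi(k)}\bigg|.$$
We use the Bombieri--Vinogradov theorem \cite[Ch.~17]{ik} in the form
\begin{equation}\label{bv}
\sum_{k\leq X^{1/3}}d^{\omega(k)}R(X;k)\ll\frac{X}{\log^AX}.
\end{equation}
The weight is inserted by the Cauchy--Schwarz inequality, using $R(X;k)\ll X(\log X)/k$ and $\sum_{k\leq X}d^{2\omega(k)}/k\ll(\log X)^{d^2}$.

Each modulus $k$ in Lemma \ref{local} has the same prime factors as $b$. Hence $k$ determines $b$, and the sum of $1/\varphi(k)$ over the reduced classes is $\rho^*(b^2)/\varphi(b^2)$. A prime in any of the other classes divides $b$. Thus, with $B=X^{1/6}$,
\begin{equation}\label{cont2}
\sum_{b\leq B}\mu(b)\sum_{\substack{p\leq X\\b^2\mid f(p)}}\log p=\Sing^*(f)X+O\bigg(\frac{X}{\log^AX}+H^{\epsilon}X^{5/6}\bigg).
\end{equation}

\subsection{Case 2}

Next we treat the very large square divisors. We write $h_D$ for a logarithmic height attached to a divisor $D$, and $K_W$ for a canonical divisor of $W$.

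\begin{lemma}[Vojta's inequality]\label{vojta}
Let $W$ be a smooth, projective, geometrically irreducible variety over $\Q$. Let $D$ be an ample divisor on $W$ and let $\eta>0$. Then there is a proper Zariski closed subset $Z\subset W$ such that
$$h_{K_W}(P)\leq\eta\,h_D(P)+O(1)$$
for all $P\in W(\Q)$ outside $Z$.
\end{lemma}

\begin{proof}
This is the main conjecture of \cite{vojta}, taken over $\Q$ and with empty boundary divisor. We quote it from \cite{openaivojta}.
\end{proof}

The lemma remains true when $D$ is only big. Indeed, by Kodaira's lemma a multiple of a big divisor is linearly equivalent to the sum of an ample and an effective divisor, and the support of the latter may be added to $Z$.

We also need the local heights $\lambda_{D,v}$, for which see \cite[Ch.~2]{bg}. Off the support of $D$, their sum over the places $v$ of $\Q$ is $h_D+O(1)$. They are additive in $D$ and compatible with pull-back. They are non-negative for effective $D$, and equal to $-\log|\phi|_v$ when $D=\operatorname{div}(\phi)$. These last four properties hold up to errors which are bounded for each $v$ and vanish outside a fixed finite set of places.

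\begin{lemma}\label{key}
Given $d\geq1$ and $\epsilon>0$, there is a constant $K$ with the following property. Let $f\in\Z[t]$ have degree $d$ and no repeated root, and suppose that $\|f\|\leq H$ and $1\leq X\leq H$. Then there are at most $K$ integers $1\leq x\leq X$ for which $b^2\mid f(x)$ for some square-free $b\geq XH^{\epsilon}$ coprime to $\Delta(f)$.
\end{lemma}

\begin{proof}
Suppose instead that there is a sequence of triples $(f,X,H)$ along which the number of such $x$ tends to infinity. Then $H\to\infty$. Throughout the proof, constants are independent of the position in this sequence.

Discard the at most $d$ zeros of $f$. For the other $x$ we have $b\leq|f(x)|\leq H^{d+2}$ once $H$ is large. By the pigeonhole principle there are a number $B\geq XH^{\epsilon}$ and a set $S$ of these $x$, with $|S|\to\infty$, such that each $x\in S$ has an associated $b=b(x)$ satisfying
$$B\leq b(x)\leq BH^{\epsilon/2}.$$

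\medskip\noindent\emph{Step 1: the family of polynomials.}
Regard $f$ as a point of $\A^{d+1}$. Among the Zariski closures of the infinite subsequences of the $f$, choose a minimal one $T$, and pass to that subsequence. By minimality, each proper closed subset of $T$ contains only finitely many terms of the sequence. In particular $T$ is irreducible, and it is geometrically irreducible because its rational points are dense. It may be a single point.

By Hironaka's theorem \cite{hironaka}, there is a birational morphism from a smooth projective variety $\widetilde T$ to the closure of $T$ in $\PP^{d+1}$. Its inverse is given by fixed polynomials off a proper closed subset. So, after dropping finitely many terms, each $f$ lifts to a point $\tilde f\in\widetilde T(\Q)$ whose height with respect to any fixed divisor is $O(\log H)$. Fix an ample divisor $L_0$ on $\widetilde T$, and a constant $C>0$ such that
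\begin{equation}\label{base}
h_{L_0}(\tilde f)-h_{K_{\widetilde T}}(\tilde f)\leq C\log H.
\end{equation}
Having fixed $C$, choose an integer $r$ with
\begin{equation}\label{choice}
(r-6)\epsilon/2>C+4.
\end{equation}

\medskip\noindent\emph{Step 2: the variety.}
Let $T_0\subset\widetilde T$ be the inverse image of the set $\Delta\neq0$ in $\A^{d+1}$. Each $\sigma\in T_0$ gives a polynomial $f_\sigma$ of degree $d$ without repeated roots. Define
$$V=\big\{(\sigma,\mathbf x,\mathbf u,\mathbf a)\in T_0\times\A^r\times\A^r\times\A^r:\ a_iu_i^2=f_\sigma(x_i)\text{ for }1\leq i\leq r\big\}.$$
If $u_i\neq0$, the $i$th equation has non-zero derivative with respect to $a_i$. If $u_i=0$, then $f_\sigma(x_i)=0$ and so $f_\sigma'(x_i)\neq0$. Hence $V$ is smooth of pure dimension $\dim T+2r$. Each locus $u_i=0$ has codimension one, and away from these loci $\mathbf a$ is determined by the other coordinates. Thus $V$ is geometrically irreducible, and forgetting $\mathbf a$ gives a birational morphism from $V$ to
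$$Y=\widetilde T\times\PP^r\times\PP^r.$$

Take the closure of $V$ in $Y\times\PP^r$ and resolve its singularities without altering $V$. This produces a smooth projective variety $W\supset V$ and a birational morphism $\pi:W\to Y$. The complement of $V$ in $W$ is the support of an effective divisor $\Xi$. Namely, $\Xi$ is the sum of the pull-backs of the hypersurface $\Delta=0$ and of the hyperplanes at infinity in $\PP^{d+1}$ and in the three copies of $\PP^r$.

Since $W$ and $Y$ are smooth, we may write $K_W=\pi^*K_Y+E$, where $E$ is the effective divisor cut out by the Jacobian of $\pi$. We compute $E$ on $V$. As local coordinates at a point of $V$, take local coordinates on $T_0$, together with $(x_i,u_i)$ for each $i$ with $u_i\neq0$ at that point, and $(a_i,u_i)$ for every other $i$. In the latter case
$$dx_i\wedge du_i\equiv\frac{u_i^2}{f_\sigma'(x_i)}\,da_i\wedge du_i$$
modulo differentials coming from $T_0$. So the Jacobian is locally a unit times $(u_1\cdots u_r)^2$. The divisor $E-2\operatorname{div}(u_1\cdots u_r)$ is therefore supported on $\Xi$, and for some integer $j\geq0$ we have
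\begin{equation}\label{effective}
E-2\operatorname{div}(u_1\cdots u_r)+j\,\Xi\geq0.
\end{equation}

Let $L$ be the ample divisor on $Y$ obtained by adding the pull-backs of $L_0$ and of a hyperplane in each $\PP^r$. Then $\pi^*L$ is big. By Lemma \ref{vojta} with $\eta=1$, there is a proper closed subset $Z\subset W$ such that
\begin{equation}\label{applied}
h_E(P)\leq h_L(\pi P)-h_{K_Y}(\pi P)+O(1)
\end{equation}
for all $P\in W(\Q)$ outside $Z$.

\medskip\noindent\emph{Step 3: a point outside $Z$.}
For reasons of dimension, the image of $Z\cap V$ in $T\times\A^{2r}$ is not dense. Choose a polynomial $G(\mathbf c,\mathbf x,\mathbf u)$ which vanishes on this image but not on all of $T\times\A^{2r}$, and put $M=1+\deg G$.

View $G$ as a polynomial in $\mathbf x$ and $\mathbf u$. One of its coefficients does not vanish identically on $T$. By Step 1, $G(f,\mathbf x,\mathbf u)$ is thus a non-zero polynomial once we are far enough along the sequence. We may also suppose that $|S|\geq M$.

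A non-zero polynomial of degree less than $M$ cannot vanish on a product of sets each having at least $M$ elements. We use this twice. First choose $\mathbf x\in S^r$ so that $G(f,\mathbf x,\cdot)$ is not identically zero, and write $b_i=b(x_i)$. Then choose
$$u_i\in\{b_i,2b_i,\dots,Mb_i\}\qquad(1\leq i\leq r)$$
so that $G(f,\mathbf x,\mathbf u)\neq0$. With $a_i=f(x_i)/u_i^2$, we obtain a point
$$P=(\tilde f,\mathbf x,\mathbf u,\mathbf a)\in V(\Q).$$
It lies outside $Z$, and also outside the supports of $E$ and $\Xi$.

\medskip\noindent\emph{Step 4: comparing heights.}
Let $q>M$ be a prime not dividing $\Delta(f)$. As $b_i^2\mid f(x_i)$, each $a_i$ is integral at $q$. So are the $x_i$, the $u_i$ and the coefficients of $f$, while $\Delta(f)$ is a unit at $q$. The standard local height of $\Xi$ at $q$ therefore vanishes at $P$, and (\ref{effective}) gives
$$\lambda_{E,q}(P)\geq2\sum_{i=1}^r\operatorname{ord}_q(u_i)\log q-\gamma_q.$$
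Here the constants $\gamma_v$ do not depend on $P$, and almost all of them are zero. At every other place we use only $\lambda_{E,v}(P)\geq-\gamma_v$. Each $b_i$ is square-free and coprime to $\Delta(f)$, so the prime factors of $b_i$ that we have left out have product at most $M!$. Summing over all places, we find that
\begin{equation}\label{lower}
h_E(P)\geq2r\log B-O(1).
\end{equation}

On the other hand, the canonical class of $\PP^r$ is $-(r+1)$ times that of a hyperplane. The points $(1:\mathbf x)$ and $(1:\mathbf u)$ have heights at most $\log X$ and $\log(MBH^{\epsilon/2})$. So (\ref{base}) and (\ref{applied}) give
\begin{equation}\label{upper}
h_E(P)\leq C\log H+(r+2)\Big(\log X+\log B+\frac{\epsilon}{2}\log H\Big)+O(1).
\end{equation}
Comparing (\ref{lower}) with (\ref{upper}), we obtain
$$(r-2)\log\frac BX\leq4\log X+\Big(C+\frac{(r+2)\epsilon}{2}\Big)\log H+O(1).$$
Since $B/X\geq H^{\epsilon}$ and $X\leq H$, this implies that
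$$\frac{(r-6)\epsilon}{2}\log H\leq(C+4)\log H+O(1).$$
As $H\to\infty$, we have contradicted (\ref{choice}).
\end{proof}

\subsection{Case 3}

Because Lemma \ref{key} is uniform in $f$, it may be applied to the restriction of $f$ to any short progression. This controls all the remaining square divisors. We return to the notation $H=2\|f\|X$.

\begin{lemma}\label{tail}
Let $1\leq B\leq X$. The number of integers $1\leq x\leq X$ such that $b^2\mid f(x)$ for some square-free $b>B$ is $O(H^{\epsilon}X/B)$.
\end{lemma}

\begin{proof}
Write $b=eb'$ with $e=(b,\Delta)$, so that $b'>B/e$ and $(b',\Delta)=1$. Fix $e$. By Lemma \ref{local}, $x$ lies in one of at most $d^{\omega(e)}$ classes modulo $e$. Put
$$U=\max\big(1,\lfloor B/(eH^{\epsilon})\rfloor\big).$$
Cover the part of each class lying in $[1,X]$ by blocks $\{x_0+et:1\leq t\leq U\}$ with $|x_0|\leq X+e$. The number of blocks needed for one class is
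$$\ll\frac{X}{eU}+1\ll\frac{H^{\epsilon}X}{B}.$$

We claim that each block contains $O(1)$ of the integers $x$ counted with this value of $e$. This is clear if $U=1$, so let $U>1$. Then $b'\geq UH^{\epsilon}$. The polynomial $F(t)=f(x_0+et)$ has $\Delta(F)=e^{d^2}\Delta$, which is coprime to $b'$. Since $e\leq|\Delta|$, there is a constant $c=c(d)\geq1$ such that $\|F\|\leq H^c$, and also $U\leq X\leq H^c$. The claim follows from Lemma \ref{key}, applied with $(F,U,H^c,\epsilon/c)$ in place of $(f,X,H,\epsilon)$.

Finally, the sum of $d^{\omega(e)}$ over the square-free divisors $e$ of $\Delta$ is $(d+1)^{\omega(\Delta)}\ll H^{\epsilon}$. Renaming $\epsilon$ completes the proof.
\end{proof}

\subsection{Collecting terms}

When $f(x)\neq0$ we have $\mu^2(f(x))=\sum_{b^2\mid f(x)}\mu(b)$. The terms with $b>B$ contribute only for the $x$ counted in Lemma \ref{tail}, and then they contribute $O(H^{\epsilon})$ by the divisor bound. Allowing for the zeros of $f$, we deduce that
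\begin{equation}\label{cont3}
\sum_{1\leq x\leq X}\bigg|\mu^2(f(x))-\sum_{\substack{b\leq B\\b^2\mid f(x)}}\mu(b)\bigg|\ll B+\frac{H^{\epsilon}X}{B}.
\end{equation}
Taking $B=X^{1/2}$ in (\ref{cont1}) and (\ref{cont3}) proves (\ref{integers}).

For (\ref{primes}), take $B=X^{1/6}$ and combine (\ref{cont2}) with (\ref{cont3}). The total error is
$$\ll\frac{X}{\log^AX}+H^{\epsilon}X^{5/6}\log X.$$
Here $H\leq X^{2+1/\delta}$, so the second term is negligible once $\epsilon$ is small enough in terms of $\delta$. This proves Theorem \ref{uniform}.

\section{Theorem \ref{main} for large integers}

\subsection{The sieve}

We may assume that $\epsilon<1/d$. Let $n$ be large and admissible, and put $f(t)=n-t^d$ and $X=n^{\epsilon}$. Then $0<f(p)<n$ for all $p\leq X$.

Suppose that every unit $a$ modulo $q^2$ satisfied $a^d\equiv n\bmod q^2$. Taking $a=1$ would give $n\equiv1\bmod q^2$. The group of units is cyclic of order $q(q-1)$, so we would also have $q(q-1)\mid d$. Admissibility rules this out. Hence, with
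$$Q=\prod_{q\leq2d+1}q^2,$$
there is a reduced class $a$ modulo $Q$ such that $q^2\nmid f(a)$ for every $q\leq2d+1$.

We sift the numbers $f(p)$, for $p\leq X$ and $p\equiv a\bmod Q$, with weights $\log p$. Let $\Pi(z)$ be the product of the primes $2d+1<q<z$. For $k\mid\Pi(z)$ put $g(k)=\rho^*(k)/\varphi(k)$. Then
$$\sum_{\substack{p\leq X,\ p\equiv a\bmod Q\\k\mid f(p)}}\log p=g(k)\frac{X}{\varphi(Q)}+r_k,\qquad|r_k|\leq d^{\omega(k)}R(X;Qk)+\log k.$$
For the sifting primes we have $0\leq g(q)\leq d/(q-1)<1/2$, so the sieve has dimension at most $d$, uniformly in $n$. Let $\mathcal S$ be the weighted count of the $p$ for which $(f(p),\Pi(z))=1$. The fundamental lemma \cite[Ch.~6]{ik}, with level $X^{1/4}$ and $z=X^{1/(4s)}$, states that
$$\mathcal S\geq\big(1-O_d(e^{-s})\big)\frac{X}{\varphi(Q)}\prod_{q\mid\Pi(z)}(1-g(q))-\sum_{\substack{k\leq X^{1/4}\\k\mid\Pi(z)}}|r_k|.$$
Fix $s=s(d)$ so that the first factor is at least $1/2$. Mertens' theorem and (\ref{bv}) then give
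$$\mathcal S\gg_d\frac{X}{\log^dX}.$$

If $p$ is counted in $\mathcal S$ and $f(p)$ is not square-free, then $q^2\mid f(p)$ for some $q\geq z$. Now $H=2nX$ is at most a fixed power of $X$. So Lemma \ref{tail}, with $B=z/2$ and a sufficiently small exponent, shows that these $p$ have total weight $O(X^{1-1/(5s)})$. For large $n$ this is less than $\mathcal S$.

There is therefore a prime $p\leq n^{\epsilon}$ for which $m=n-p^d$ is square-free and coprime to $\Pi(z)$. Such an $m$ has at most
$$2d+1+\frac{\log n}{\log z}=2d+1+\frac{4s}{\epsilon}$$
prime factors, and Theorem \ref{main} follows.

\subsection{Other summands}

Let $f$ be as in Theorem \ref{uniform}, and suppose that no factor of $\Sing^*(f)$ vanishes. The factors with $q\leq2d+1$ are then at least $q^{-2}$. By Lemma \ref{local}, each other factor is at least $1-d/(q-1)$ if $q\mid\Delta$, and at least $1-d/(q(q-1))$ if not. Hence
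$$\Sing^*(f)\gg_d\prod_{q\mid\Delta}\Big(1-\frac1q\Big)^d\gg_d\big(\log\log(16\|f\|)\big)^{-d}.$$
The same bound holds for $\Sing(f)$ when none of its factors vanishes. So in these cases the main terms in Theorem \ref{uniform} dominate as soon as $X\geq\|f\|^{\delta}$ and $X$ is large in terms of $d$ and $\delta$. We record three consequences, valid for every $\delta>0$.

First, if $\Sing^*(f)\neq0$, then the least prime $p$ for which $f(p)$ is square-free is $O_{d,\delta}(\|f\|^{\delta})$.

Second, let $F\in\Z[t]$ be any fixed non-constant polynomial. For large $n$ the polynomial $n-F(t)$ has no repeated root. Thus every large $n$ with $\Sing^*(n-F)\neq0$ is the sum of $F(p)$ and a positive square-free number, for some prime $p\leq n^{\delta}$.

Third, for $f(t)=n-t^d$ we have $f(0)-f(1)=1$, so no factor of $\Sing(f)$ vanishes. Every large integer $n$, admissible or not, is therefore the sum of a $d$th power and a square-free number. By (\ref{integers}), the number of such representations with both summands positive is
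$$\Sing(f)\,n^{1/d}+O_{d,\delta}\big(n^{1/(2d)+\delta}\big).$$

\end{document}
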